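\documentclass{article}

\usepackage{amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem*{qst}{Question}

\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{On free circle actions on $1$-connected manifolds}
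\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed $1$-connected manifolds with a free circle action have been classified in dimensions at most $6$. We prove that no effective classification can go further: an algorithm which decides whether a closed $1$-connected $n$-manifold admits a free circle action exists if and only if $n\leq 6$. In dimension $7$ the problem is already undecidable for manifolds with the cohomology ring of one fixed connected sum of copies of $S^2\times S^5$. We also show that the connected sum of $S^3\times S^5$ with the exotic $8$-sphere has no free circle action, which answers a question of X.~Wang.
\end{abstract}

\section{Introduction}\label{sec:1}

Many manifolds of interest in Riemannian geometry are total spaces or base spaces of circle bundles. The Aloff--Wallach and Eschenburg spaces, for instance, are circle quotients of $SU(3)$. Prompted by such examples and by questions in \cite{EZ14}, Wang \cite{Wan18} classified the $1$-connected $8$-manifolds with the homology of $S^3\times S^5$. There are four. He found free circle actions on three of them and left the fourth undecided. This is one case of the following problem, stated in this form in \cite[Question 1.1]{Rei26}. All manifolds and actions in this article are smooth.

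\begin{qst}
Which closed $1$-connected manifolds admit a free circle action?
\end{qst}

Up to dimension $4$ the only example is $S^3$. Duan and Liang \cite{DL05} settled dimension $5$, and Goldstein and Lininger \cite{GL72} and Duan \cite{Dua22} settled dimension $6$. In dimension $7$ the answer is known for homotopy spheres \cite{MY68}, for $2$-connected manifolds \cite{Jia14}, for connected sums of products of spheres with a homotopy sphere \cite{Xu24}, and for spin manifolds with the cohomology ring of $S^2\times S^5$ \cite{Rei26}. For higher dimensions see \cite{GR23,JS24}. Our main result locates the point at which this programme has to stop.

\begin{thm}\label{thm:main}
There is an algorithm which decides whether a given closed $1$-connected $n$-manifold admits a free circle action if and only if $n\leq 6$.
\end{thm}

The input is a finite description of a smooth manifold, as in \cite{NW97}, which is promised to be $1$-connected. The ``if'' part follows from the classifications just quoted. Note that diffeomorphism of closed $1$-connected manifolds is decidable in every dimension $n\geq5$ \cite{NW97}, so the difficulty does not lie in recognizing the manifold.

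In the critical dimension we prove more. Let $\cH_r=\natural_r(S^2\times D^5)$.

\begin{thm}\label{thm:seven}
Let $\cE\subset\mathbb{N}$ be recursively enumerable. There are an integer $r$ and $f,h\in\diff(\partial\cH_r)$ such that the manifolds
\[
M_k=\cH_r\cup_{fh^k}\cH_r,\qquad k\in\mathbb{N},
\]
are $1$-connected and spin, have the cohomology ring of $\#_r(S^2\times S^5)$, and satisfy the following.
\begin{enumerate}
\item If $k\in\cE$, then $M_k$ admits a free circle action.
\item If $k\notin\cE$, then no closed manifold homotopy equivalent to $M_k$ admits one.
\end{enumerate}
\end{thm}

\begin{cor}
There is an $r$ such that the existence of a free circle action is undecidable for $1$-connected spin $7$-manifolds with the cohomology ring of $\#_r(S^2\times S^5)$.
\end{cor}

So the complete answer of \cite{Rei26} for $r=1$ has no analogue for general $r$. For restricted classes of manifolds complete answers remain possible, and we finish the case considered by Wang. Let $\Sigma^8$ be the exotic $8$-sphere.

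\begin{thm}\label{thm:eight}
A closed $1$-connected $8$-manifold with the homology of $S^3\times S^5$ admits a free circle action if and only if it is not diffeomorphic to $(S^3\times S^5)\#\Sigma^8$.
\end{thm}

The idea behind Theorem \ref{thm:seven} is as follows. The triple Massey products of $M_k$ form a tensor $R$ with the symmetries of a curvature tensor. A free action makes the second cohomology of the orbit space a commutative nonassociative algebra whose associator is $R$. We design $R$ so that such an algebra is unique, except for some integer parameters which must solve a prescribed Diophantine equation.

The tensor $R$ is a form of the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN20}; for its relation to circle bundles see \cite{CN20,MT14}. Hilbert's tenth problem has been used before for problems about maps to $1$-connected spaces \cite{CKMVW,Man20}. We identify $7$-manifolds by a theorem of Kreck \cite{Kre99,Kre18}.

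Section \ref{sec:2} collects the tools. Section \ref{sec:3} puts Diophantine equations into a suitable quadratic form, and Section \ref{sec:4} constructs the tensor. In Section \ref{sec:5} we pass from solutions to actions, and in Section \ref{sec:6} from actions to solutions. Section \ref{sec:7}, which can be read independently, proves Theorem \ref{thm:eight}.

\section{Preliminaries}\label{sec:2}

Manifolds are oriented, and coefficients are integral unless indicated. A lattice is a finitely generated free abelian group. We write $S^iV$ for the symmetric powers of a lattice $V$ and denote their product by juxtaposition. For a symmetric bilinear form $G$ on $S^2V$ put
\[
\hat G(x,y;u,v)=G(xu,yv)-G(xv,yu).
\]
This is skew in $x,y$ and in $u,v$, and symmetric under exchange of the two pairs. Its cyclic sum over any three arguments is zero. We have $\hat G=0$ if and only if $G(\sigma,\tau)=F(\sigma\tau)$ for a linear form $F$ on $S^4V$.

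A manifold \emph{of type $V$} is a closed $1$-connected spin $7$-manifold $M$ with $H^3(M)=H^4(M)=0$, together with an identification $H^2(M)=V$. Its cohomology ring is that of $\#_r(S^2\times S^5)$, where $r$ is the rank of $V$. For $x,u,y\in V$ the Massey product $\langle x,u,y\rangle\in H^5(M)$ is defined and has no indeterminacy. If we represent the classes by closed forms and write $xu=d\gamma_{xu}$, it is represented by $x\gamma_{uy}-\gamma_{xu}y$. Put
\[
R_M(x,y;u,v)=\int_M\langle x,u,y\rangle\, v\in\Z .
\]

Let $\cB=K(V^*,2)$, so that $H^2(\cB)=V$ and $H^4(\cB)=S^2V$. Let $Z\to\cB$ be a compact $8$-manifold whose boundary components are of type $V$. Then $H^4(Z)=H^4(Z,\partial Z)$ carries the intersection form. Let $G_Z$ be its pullback to $S^2V$, and let
\[
\Phi(Z)=\bigl(\sign Z,\ p_1^2,\ (\sigma\mapsto p_1\cdot\sigma),\ G_Z\bigr),
\]
where the third entry lies in $\Hom(S^2V,\Z)$. This is additive under gluing.

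\begin{lem}\label{lem:stokes}
$\hat G_Z$ is the sum of the tensors $R_M$ of the components $M$ of $\partial Z$.
\end{lem}

\begin{proof}
Extend $\gamma_{xu}$ over $Z$. The form $xu-d\gamma_{xu}$ vanishes on $\partial Z$, so $G_Z(xu,yv)=\int_Zxuyv-\int_{\partial Z}\gamma_{xu}yv$. Subtract the same formula with $x$ and $y$ exchanged.
\end{proof}

\begin{thm}[{\cite[Theorem 6]{Kre99}, \cite[Theorem 4]{Kre18}}]\label{thm:kreck}
Two manifolds of type $V$ are diffeomorphic if there is a spin bordism $Z$ over $\cB$ between them with $\Phi(Z)=0$.
\end{thm}

Let $\Omega$ be the relative bordism group of oriented $8$-manifolds over $\cB$ with spin boundary.

\begin{lem}\label{lem:nu}
There is an integer $\nu\geq1$, independent of $V$, with the following property. Let $Z,Z'\to\cB$ have boundaries of type $V$. If $[Z]=[Z']$ in $\Omega$, $\Phi(Z)\equiv\Phi(Z')\bmod\nu$ and $\hat G_Z=\hat G_{Z'}$, then $\partial Z\cong\partial Z'$.
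\end{lem}

\begin{proof}
Map $(S^2)^4$ and $K3\times S^2\times S^2$ to $\cB$ by sending each sphere to a basis element of $V^*$. The first manifold contributes only to $G_Z$, on one quartic monomial, with a value dividing $24$. The second contributes only to the third entry, on one quadratic monomial, with a value dividing $96$. The pairs $(\sign,p_1^2)$ of $\mathbb{H}P^2$ and $K3\times K3$ are $(1,4)$ and $(256,4608)$, which are independent. So there is a universal $\nu$ such that every quadruple which is divisible by $\nu$ and has $\hat G=0$ is the value of $\Phi$ on a closed spin manifold.

As $[Z]=[Z']$, there is a spin bordism $Z''$ from $\partial Z$ to $\partial Z'$ such that $Z\cup Z''\cup-Z'$ is an oriented boundary over $\cB$. Hence $\Phi(Z'')=\Phi(Z')-\Phi(Z)$. Add a closed spin manifold to $Z''$ to make this zero, and apply Theorem \ref{thm:kreck}.
\end{proof}

We fix $\nu$ from now on. Call an integral symmetric trilinear form $c$ \emph{admissible} if $c(x,x,y)\equiv c(x,y,y)\bmod 2$. It suffices to check this on a basis.

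\begin{thm}[\cite{Wal66}]\label{thm:wall}
Every admissible form is the cup form of a closed $1$-connected spin $6$-manifold with $H^3=0$. Every closed $1$-connected $6$-manifold with torsion-free homology is the connected sum of one with $H^3=0$ and copies of $S^3\times S^3$.
\end{thm}

Let $g$ be an even unimodular symmetric form on $V$ and let $c$ be admissible. Define a commutative product $\circ$ on $V$ and a form $G_c$ on $S^2V$ by
\[
g(x\circ y,z)=c(x,y,z),\qquad G_c(xu,yv)=g(x,u)g(y,v)+g(x\circ u,y\circ v).
\]

\begin{lem}\label{lem:bundle}
There is an oriented $D^2$-bundle $Z_c$ over a closed $1$-connected spin $6$-manifold, with a map to $\cB$, such that $\partial Z_c$ is of type $V$ and $G_{Z_c}=G_c$. Given $Z_c$ and $c'\equiv c\bmod 2\nu$, we can choose $Z_{c'}$ so that $[Z_{c'}]=[Z_c]$ and $\Phi(Z_{c'})\equiv\Phi(Z_c)\bmod\nu$.
\end{lem}

\begin{proof}
Extend $c$ to $H=\Z e\oplus V$ by $c(e,e,e)=1$, $c(e,e,x)=0$ and $c(e,x,y)=g(x,y)$. The extension is admissible. Realize it by $N$ with $H^3(N)=0$, and let $Z_c$ be the disk bundle with Euler class $e$. The form $q=c(e,\cdot,\cdot)$ is unimodular, so $e\colon H^2(N)\to H^4(N)$ is an isomorphism. By the Gysin sequence $\partial Z_c$ is of type $V$. The intersection form of $Z_c$ is $(ea,ea')\mapsto q(a,a')$, and $xu=e\,(x\circ u+g(x,u)e)$. This gives $G_{Z_c}=G_c$.

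The form $(c'-c)/\nu$ on $H$ takes even values, so it is realized by some $N''$. By surgery below the middle dimension and Theorem \ref{thm:wall}, the class $[N]+\nu[N'']\in\Omega_6^{Spin}(K(H^*,2))$ contains a $1$-connected $N'$ with $H^2=H$ and $H^3=0$. Its cup form is $c'$, its form $q$ is that of $N$, and $p_1(N')\equiv p_1(N)\bmod\nu$. This gives the congruence for $\Phi$.

The class of the disk bundle in $\Omega$ depends additively on the bordism class of the base. The cofibre of $MSpin\to MSO$ has finite homotopy groups, so the Atiyah--Hirzebruch spectral sequence shows that $\Omega$ is killed by an integer independent of $V$. We may and do take $\nu$ to be a multiple of it. Then $[Z_{c'}]=[Z_c]$.
\end{proof}

\begin{lem}\label{lem:handle}
Let $T$ be a compact spin $d$-manifold with $T$ and $\partial T$ $1$-connected and $H_*(T)$ free. Assume either that $d=7$ and $\tilde H_*(T)=H_2(T)$, or that $d=6$, $\tilde H_*(T)=H_2(T)\oplus H_3(T)$ and the intersection form is zero. Then $T$ is a boundary connected sum of manifolds $S^i\times D^{d-i}$. The core spheres can be taken in any homotopy classes which give a basis of $\tilde H_*(T)$.
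\end{lem}

\begin{proof}
General position and the Whitney trick give disjoint embedded spheres, and their normal bundles are trivial. Join their tubular neighbourhoods by $1$-handles. The complement is a $1$-connected $h$-cobordism.
\end{proof}

\section{Diophantine equations and quadratic relations}\label{sec:3}

\begin{prop}\label{prop:dioph}
Let $\cE\subset\mathbb{N}$ be recursively enumerable. There are a lattice $U$, a direct summand $S\subset S^2U$ and integral symmetric bilinear forms $G_k=G'+kG''$ on $S^2U$ such that the equation
\begin{equation}\label{eq:rel}
b(\sigma)b(\tau)=G_k(\sigma,\tau)+F(\sigma\tau)\qquad\text{for all }\sigma,\tau\in S,
\end{equation}
in linear forms $b$ on $S$ and $F$ on $S^4U$, has the following properties.
\begin{enumerate}
\item If $k\in\cE$, it has a solution with $b$ and $F$ integral.
\item If it has a real solution with $2\nu b$ integral, then $k\in\cE$.
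\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a system of equations.} By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93} there is an integer polynomial $D$ such that $k\in\cE$ if and only if $D(k,t_1,\dots,t_s)=0$ has an integer solution. Choose $J$ with $2^J>2\nu$. Introduce unknowns for the powers $t_i^J$ and for all intermediate results. This gives a system of equations of the forms $x=1$, $x=k$, $xy=z$ and $x+y=z$.

Following J.~Robinson \cite{Rob49}, we remove addition by the identity
\[
(xz+1)(yz+1)-z^2(xy+1)-1=z(x+y-z).
\]
It shows that $x+y=z$ if and only if the left side vanishes at both $(x,y,z)$ and $(x+1,y,z+1)$. With more unknowns, and a distinguished unknown $t_0$ required to be $1$, all equations now take the form $xy-zw=\delta$ with $\delta\in\Z$. Only one of them involves $k$, namely $xt_0-t_0t_0=k-1$.

If $k\in\cE$, the system has an integer solution. Conversely, in a solution with values in $\frac1{2\nu}\Z$ the $t_i$ are integers, because $2\nu t_i^J\in\Z$. In that case $k\in\cE$.

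\emph{Step 2: a graph.} We build a finite simple bipartite graph with one unknown $b(e)$ for each edge $e$. \emph{Every} $4$-cycle, with consecutive edges $e_1,\dots,e_4$, will carry one equation
\begin{equation}\label{eq:square}
b(e_1)b(e_3)-b(e_2)b(e_4)=\delta .
\end{equation}
We use two kinds of pieces, each with two end edges.

A \emph{chain} consists of five copies of the complete bipartite graph $K_{3,3}$. View the edges of each copy as the entries of a $3\times3$ matrix, and identify the $(2,2)$ edge of each copy with the $(1,1)$ edge of the next. The ends are the first $(1,1)$ edge and the last $(2,2)$ edge. Every $4$-cycle lies in one copy, and we require all $2\times2$ minors to be those of the identity matrix $I$. A matrix with adjugate $I$ equals $\pm I$. So there are exactly two solutions, and both ends have the same value $\pm1$.

A \emph{wire} is a path $v_0v_1\cdots v_7$ with further vertices $w_1,\dots,w_6$, where $w_i$ is joined to $v_{i-1}$ and $v_{i+1}$. Its ends are $v_0v_1$ and $v_6v_7$. Its $4$-cycles are $v_{i-1}v_iv_{i+1}w_i$, and we give them $\delta=0$. If the edges at the $w_i$ have value $1$, these equations say that $b$ is constant along the path.

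In both pieces the ends are at distance at least $5$. So when the ends are glued to two edges of a bipartite graph, respecting the bipartition, each $4$-cycle of the result lies in the old graph or in the piece.

Start with one isolated edge $o$ and one separate square for each equation of Step 1, its edges labelled by the unknowns of that equation. Join any two edges with the same label by a wire. Then join $o$ by a chain to each edge labelled $t_0$ and to each edge at a vertex $w_i$. A solution of \eqref{eq:square} has $b(o)=\pm1$, and after replacing $b$ by $-b$ we may assume $b(o)=1$. It then gives a solution of the system of Step 1. Conversely, an integer solution of that system extends to an integer solution of \eqref{eq:square}.

\emph{Step 3: the forms.} Let $U$ be free on the vertices, and let $S$ be spanned by the edges, viewed as quadratic monomials. Two different unordered pairs of edges have the same product in $S^4U$ exactly when they are the two pairs of opposite edges of a $4$-cycle. For each equation \eqref{eq:square} put $G_k(e_1,e_3)=G_k(e_3,e_1)=\delta$, and let $G_k$ vanish on all other pairs of monomials. Then $b$ solves the equations \eqref{eq:square} if and only if $b(e)b(e')-G_k(e,e')$ depends only on the monomial $ee'$. This is \eqref{eq:rel}, and $F$ can be taken integral when $b$ is.
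\end{proof}

\section{A rigid tensor}\label{sec:4}

Fix $U$, $S$ and $G_k$ as above. Let $\varpi\colon S^2U\to P=S^2U/S$ be the projection.

\subsection{The construction}

Let $E$ be the lattice with basis $\pp,\pp',\qq,\qq'$ and the symmetric form $(\,,)$ for which $(\pp,\pp')=(\qq,\qq')=1$ and the other products of basis vectors vanish. Put $\omega=\pp\pp'+\qq\qq'\in S^2E$, and define $\tr\colon S^2E\to\Z$ by $\tr(xy)=(x,y)$.

Let $A_1$ be the orthogonal sum of the $E_8$ lattice and a hyperbolic plane, with form $g$. Let $\kappa$ be a vector of the plane with $g(\kappa,\kappa)=2$. Then $Y=\kappa^\perp\subset A_1$ is nondegenerate of rank $9$. Choose a basis of $Y$ whose first two vectors have product $1$. Define $B\colon S^2E\to Y$ by sending $\pp\qq$ and $\pp'\qq'$ to these two vectors, the remaining seven monomials other than $\qq\qq'$ to twice the remaining basis vectors, and $\omega$ to $0$. Then $B$ has rank $9$, and $B(xx)\in2Y$ for all $x\in E$.

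Let $\eta_1,\dots,\eta_m$ be a list of elements of $U^*\oplus P^*$ which begins with six zeros and then contains each element of a basis twice. Put
\[
V=W\oplus A,\qquad W=W_1\oplus\dots\oplus W_m,\qquad A=A_1\oplus(U\oplus U^*)\oplus(P\oplus P^*),
\]
where each $W_i$ is a copy of $E$ and the two brackets carry the hyperbolic forms. The orthogonal sum $g$ is even and unimodular. For $x\in E$ we write $x_i$ for its copy in $W_i$. For $v\in V$ we write $v^i\in E$ for its component in $W_i$ and $\bar v$ for its component in $U$. The letters $a,a',a''$ denote elements of $A$.

Define a symmetric trilinear form on $V$ by
\[
c(a,a',a'')=2\cyc g(\varpi(\bar a\bar a'),a''),\qquad c(x_i,y_i,a)=g\bigl(B(xy)+(x,y)\eta_i,\,a\bigr),
\]
and let it vanish on all other triples of summands $W_i$, $A$. It is admissible. Regarding $G_k$ as a form on $S^2V$ by means of $v\mapsto\bar v$, we put
\[
R=R_k=\hat G_c+8\nu^2\hat G_k .
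\]

For the rest of this section we extend scalars to $\R$ without changing notation. Define self-adjoint endomorphisms of $E$ by
\[
(x,\rho(a)y)=g(B(xy),a),\qquad \rho_i(a)=\rho(a)+g(\eta_i,a).
\]
Since $B(\omega)=0$, the map $\rho$ sends $Y$ isomorphically onto the traceless self-adjoint endomorphisms. Its kernel is $Y^\perp\cap A$. The common kernel of the $\rho_i$ is
\[
K=\R\kappa\oplus U^*\oplus P^* .
\]
The product $\circ$ of $c$ is given by
\[
x_i\circ y_j=\delta_{ij}\bigl(B(xy)+(x,y)\eta_i\bigr),\quad a\circ x_i=(\rho_i(a)x)_i,\quad a\circ a'\in2\varpi(\bar a\bar a')+U^* .
\]
In particular no product has a component in $U$. Moreover
\[
U^*\circ V=0,\qquad K\circ V\subset U^*,\qquad (A_1\oplus P)\circ A=0 .
\]

The form $\langle\sigma,\tau\rangle=\tr\sigma\tr\tau+g(B\sigma,B\tau)$ on $S^2E$ is nondegenerate, of rank $10$. So $(x,\Lambda(\sigma)y)=\langle\sigma,xy\rangle$ defines an isomorphism $\Lambda$ from $S^2E$ to the self-adjoint endomorphisms of $E$. We have $\Lambda(\sigma)=\tr\sigma+\rho(B\sigma)$ and $\Lambda(\omega)=2$. Finally put
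\[
\Theta_i(a,a')=g(a,a')+g(\eta_i,a\circ a')-\rho_i(a')\rho_i(a)\in\End E .
\]
For $a'\in K$ this is the scalar $g(a,a')$.

The tensor $R$ is invariant under the involution which is $-1$ on $W$ and $1$ on $A$. Its definition gives
\begin{align}
R(x_i,y_j;u,v)&=\langle xu^i,yv^j\rangle-\langle xv^i,yu^j\rangle&&(u,v\in W),\label{eq:R1}\\
R(x_i,y_j;a,a')&=0&&(i\neq j),\label{eq:R2}\\
R(x_i,a;u,a')&=(x,\Theta_i(a,a')u^i)&&(u\in W),\label{eq:R3}\\
R(x,y;u,a)&=g(x,u)g(y,a)-g(y,u)g(x,a)&&(x,y,u\in V,\ a\in K).\label{eq:R4}
\end{align}

\begin{lem}\label{lem:elem}
\begin{enumerate}
\item If $\varphi,\varphi'\in\End E$ satisfy $y\,\varphi(z)=z\,\varphi'(y)$ in $S^2E$ for all $y,z$, then $\varphi=\varphi'$ is a scalar.
\item If $\varphi^tL=L\varphi$ for all self-adjoint $L$, then $\varphi$ is a scalar.
\item Let $0\neq y\in E$ and $a'\in A$. Suppose that for each $a\in A$ there is $z_a\in E$ with $\Lambda(yz_a)=g(a,a')-\rho(a')\rho(a)$. Then $a'=0$ and all $z_a$ vanish.
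\end{enumerate}
\end{lem}

\begin{proof}
(1) By unique factorization every vector is an eigenvector. (2) Taking $L=\Lambda(\sigma)$, the hypothesis becomes that of (1) with $\varphi'=\varphi$. (3) The left side is self-adjoint, so $\rho(a')$ commutes with all $\rho(a)$. By (2) it is a scalar, and being traceless it is zero. Hence $2yz_a=g(a,a')\omega$. Since $\omega$ is not a product, both sides vanish.
\end{proof}

\subsection{The linear equation}

We shall see that a free circle action gives a commutative bilinear product $*$ on $V$ with
\begin{equation}\label{eq:J}\tag{J}
J_u(x,y,z):=R(x,y;u,u*z)+R(y,z;u,u*x)+R(z,x;u,u*y)=0
\end{equation}
for all $u,x,y,z\in V$. It will first appear in a weaker form.

\begin{lem}\label{lem:weak}
Suppose that for all $u,z\in V$ there is $z'\in V$ such that
\[
R(x,y;u,z')+R(y,z;u,u*x)+R(z,x;u,u*y)=0\qquad\text{for all }x,y\in V.
\]
Then \eqref{eq:J} holds.
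\end{lem}

\begin{proof}
For each $u$ there is $D\in\End V$ with $J_u(x,y,z)=R(x,y;u,Dz)$. As $J_u$ is alternating, $R(x,y;u,Dy)=0$ for all $x,y$. The solutions $D$ of this last system always include $\Hom(V,\R u)$. For $u=\kappa$ it reads $g(y,\kappa)Dy=g(y,Dy)\kappa$ by \eqref{eq:R4}, and there are no other solutions. By semicontinuity there are no others for $u$ in a dense set. For these $u$ we get $J_u=0$, and so $J_u=0$ for all $u$.
\end{proof}

\begin{prop}\label{prop:linear}
Every commutative solution of \eqref{eq:J} has the form
\begin{equation}\label{eq:normal}
x*y=\ell(x)y+\ell(y)x+t\,x\circ y+g(x,y)a_0+x\bullet y,
\end{equation}
where $\ell$ is a linear form, $t\in\R$, $a_0\in K$, and $\bullet$ is a solution with $W\bullet V=0$ and $A\bullet A\subset A$. If $*$ is integral, so are $t$ and $\ell$.
\end{prop}

\begin{proof}
Equation \eqref{eq:J} is linear in $*$. The products $\ell(x)y+\ell(y)x$, which we call trivial, solve it by the symmetries of $R$. The products $g(x,y)a_0$ with $a_0\in K$ solve it by \eqref{eq:R4}. So does $\circ$: the form $G_k$ does not contribute, and $\hat G_c(x,y;u,u\circ z)$ equals
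\[
g(x,u)c(y,z,u)-g(y,u)c(z,x,u)+c(x\circ u,y,z\circ u)-c(y\circ u,x,z\circ u),
\]
whose cyclic sum is zero. We may therefore subtract these solutions freely. By the involution we may also treat two cases separately: \emph{odd} solutions, with $W*W,\,A*A\subset W$ and $W*A\subset A$, and \emph{even} solutions, with $W*W,\,A*A\subset A$ and $W*A\subset W$.

\emph{Step 1: odd solutions on $W\times W$.} By \eqref{eq:R1}, for $u\in W$ the equation $J_u(x_i,y_j,z_l)=0$ reads
\begin{equation}\label{eq:WWW}
\cyc\bigl\langle xu^i,\ y\,(u*z_l)^j-z\,(u*y_j)^l\bigr\rangle=0,
\end{equation}
where $(x,i),(y,j),(z,l)$ are permuted cyclically.

Let $j\neq l$ and $u^j=u^l=0$. Only the displayed term remains. For generic such $u$ the $u^i$ span $E$, so $y\,(u*z_l)^j=z\,(u*y_j)^l$. By continuity this holds for all such $u$. By Lemma \ref{lem:elem}(1), $(x_i*z_l)^j$ is a multiple of $z$ when $i,j,l$ are distinct. By commutativity it is also a multiple of $x$, so it vanishes.

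Next let $i,j,l$ be distinct and $u=x'_i+y'_j$. Write $\psi_j(yy')=(y_j*y'_j)^l$. Then \eqref{eq:WWW} becomes
\[
\bigl\langle xx',\ y\,(y'_j*z_l)^j-z\,\psi_j(yy')\bigr\rangle=\bigl\langle yy',\ x\,(x'_i*z_l)^i-z\,\psi_i(xx')\bigr\rangle .
\]
Antisymmetrizing in $y,y'$ and using Lemma \ref{lem:elem}(1), we find $(y_j*z_l)^j=\ell_{jl}(z)y$ for a linear form $\ell_{jl}$. Hence
\[
(\ell_{jl}(z)-\ell_{il}(z))\langle\sigma,\tau\rangle=\langle\sigma,z\,\psi_j\tau\rangle-\langle\tau,z\,\psi_i\sigma\rangle\qquad(\sigma,\tau\in S^2E).
\]
The right side is a bilinear form of rank at most $8<10$. So $\ell_{jl}$ does not depend on $j$, and both sides vanish. It follows that $\psi_j\tau=0$ whenever $\tau\perp zE$ for some $z\neq0$. These $\tau$ span $S^2E$, because $\bigcap_{z\neq0}zE=0$. Thus $\psi_j=0$.

After subtracting a trivial solution we have $W_i*W_j=0$ for $i\neq j$ and $W_j*W_j\subset W_j$. Now take $l=j\neq i$ and $u=x'_i+y'_j$ in \eqref{eq:WWW}. We get $y\,(y'_j*z_j)^j=z\,(y'_j*y_j)^j$. So $y'_j*z_j$ is a multiple of $z_j$, and likewise of $y'_j$. Hence $W*W=0$.

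\emph{Step 2: odd solutions with $W*W=0$.} Let $j\neq i$ with $\eta_i=0$, and let $u=x'_i+a'$. By \eqref{eq:R1}--\eqref{eq:R3}, the part of $J_u(x_i,y_j,a)=0$ which is bilinear in $x'$ and $a'$ is
\[
\langle xx',\,y\,(a*a')^j\rangle=(x,\Theta_i(a,a'*y_j)x').
\]
Lemma \ref{lem:elem}(3) gives $a'*y_j=0$ and $(a*a')^j=0$. So every odd solution is trivial.

\emph{Step 3: even solutions.} For $u\in W$, the equation $J_u(x_i,y_j,a)=0$ reads
\begin{equation}\label{eq:WWA}
\begin{split}
&\langle xu^i,y\,(u*a)^j\rangle-\langle x\,(u*a)^i,yu^j\rangle\\
&\qquad=(x,\Theta_i(a,u*y_j)u^i)-(y,\Theta_j(a,u*x_i)u^j).
\end{split}
\end{equation}
Let $u^j=0$. For generic such $u$ the $u^i$ with $\eta_i=0$ span $E$, and $\Theta_i$ is the same for all these $i$. So Lemma \ref{lem:elem}(3) applies, and $u*y_j=0$, $(u*a)^j=0$. Therefore $W_i*W_j=0$ for $i\neq j$, and we can write
\[
a*y_j=(\varphi_j(a)y)_j,\qquad y_j*y'_j=\psi_j(yy'),
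\]
where now $\varphi_j\colon A\to\End E$ and $\psi_j\colon S^2E\to A$. For $i\ne j$ and $u=x'_i+y'_j$, equation \eqref{eq:WWA} becomes
\begin{equation}\label{eq:even}
\begin{split}
&\langle xx',y\,\varphi_j(a)y'\rangle-\langle x\,\varphi_i(a)x',yy'\rangle\\
&\qquad=(x,\Theta_i(a,\psi_j(yy'))x')-(y,\Theta_j(a,\psi_i(xx'))y').
\end{split}
\end{equation}
Antisymmetrizing in $x,x'$ gives, for all $\tau\in S^2E$,
\begin{equation}\label{eq:comm}
\varphi_i(a)^tL-L\varphi_i(a)=[\rho(a),\Psi],\qquad\text{where } L=\Lambda(\tau),\ \Psi=\rho(\psi_j\tau).
\end{equation}

For $w\in E$ let $L_w=(w,\cdot)w$. Choose $\tau$ with $L=L_w\neq0$. Let $v$ be independent of $w$, and choose $a$ with $\rho(a)\equiv L_v$ modulo scalars. Pair \eqref{eq:comm} on the left with a vector $x$ orthogonal to $v$ and $w$. This gives $(\varphi_i(a)x,w)\,w=-(x,\Psi v)\,v$, so $\Psi v$ lies in the span of $v$ and $w$. As $v$ is arbitrary, $\Psi$ preserves $\R w$ and is a scalar on $E/\R w$. Being self-adjoint, it satisfies $\Psi\equiv t_wL_w$ modulo scalars.

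The relation $L_{w+v}+L_{w-v}=2L_w+2L_v$ shows that $t_w$ is a constant $t$. Hence $\rho(\psi_j\tau)=t\rho(B\tau)$ for all $\tau$. By \eqref{eq:comm} and Lemma \ref{lem:elem}(2), $\varphi_i(a)-t\rho(a)$ is a scalar for all $i\neq j$. In particular $t$ does not depend on $j$.

Subtract $t\circ$. Now $\rho\psi_j=0$ and all $\varphi_i(a)$ are scalars. The endomorphism $\Theta_i(a,\psi_j\tau)$ is a linear combination of $1$ and $\rho(a)$. So the right side of \eqref{eq:even}, as a bilinear form in $\sigma=xx'$ and $\tau=yy'$, has rank at most $4$. The left side is $(\varphi_j(a)-\varphi_i(a))\langle\sigma,\tau\rangle$. Hence both sides vanish, and after subtracting a trivial solution we have $W*A=0$.

For $a\in Y$ we have $\Theta_i(a,\psi_j\tau)=-g(\eta_i,\psi_j\tau)\rho(a)$. So \eqref{eq:even} gives
\[
g(\eta_i,\psi_j\tau)\,B\sigma=g(\eta_j,\psi_i\sigma)\,B\tau .
\]
Choosing $B\sigma\notin\R B\tau$, we get $g(\eta_i,\psi_j\tau)=0$ for all $i\neq j$. These $\eta_i$ span $U^*\oplus P^*$, so $\psi_j\tau\in K$. For arbitrary $a$, equation \eqref{eq:even} now says $(\tr\sigma)\,\psi_j\tau=(\tr\tau)\,\psi_i\sigma$. Hence $\psi_j\tau=(\tr\tau)a_0$ for a single $a_0\in K$. Subtracting $g(x,y)a_0$ leaves the product $\bullet$.

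\emph{Step 4: integrality.} The $A$-component of $\pp_1*\qq_1$ is $tB(\pp\qq)$, and $B(\pp\qq)$ is primitive. So $t\in\Z$. If $v$ lies in $A$ or in some $W_j$ with $j\neq i$, then $(v*\pp_i-t\,v\circ\pp_i)^i=\ell(v)\pp$. So $\ell$ is integral.
\end{proof}

\subsection{The quadratic equation}

Define $R^\sharp(x,u,y)\in V$ by $g(R^\sharp(x,u,y),v)=R(x,y;u,v)$. If one of $x,u,y$ has zero component in $U$, then
\[
R^\sharp(x,u,y)=(x\circ u)\circ y-x\circ(u\circ y)+g(x,u)y-g(u,y)x .
\]

\begin{prop}\label{prop:quadratic}
Let $*$ be as in \eqref{eq:normal} with $\ell=0$. Suppose that a symmetric bilinear form $\beta$ on $V$ and $\Gamma\in\End V$ satisfy
\begin{equation}\label{eq:A}\tag{A}
(x*u)*y-x*(u*y)+\beta(x,u)y-\beta(u,y)x=\Gamma R^\sharp(x,u,y)
\end{equation}
for all $x,u,y\in V$.
\begin{enumerate}
\item Then $\beta=t^2g$. In particular $\beta=0$ if $*$ is the zero product.
\item If $*$ is integral and $t=\pm1$, then $k\in\cE$.
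\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\beta'=\beta-t^2g$ and $\Gamma'=\Gamma-t^2$. For the triple $(x_i,x'_i,y_j)$ with $i\neq j$, equation \eqref{eq:A} reads
\[
\beta'(x_i,x'_i)\,y_j-\beta'(x'_i,y_j)\,x_i=\Gamma'\bigl((\Lambda(xx')y)_j\bigr).
\]
Antisymmetrizing in $x,x'$ gives $\beta'(W_i,W_j)=0$. Regard $\beta'|_{W_i}$ as a linear form on $S^2E$. The equation shows that it vanishes on those $\sigma$ for which $\Lambda(\sigma)$ is singular, and these span $S^2E$. So $\beta'$ and $\Gamma'$ vanish on $W$.

For the triple $(a,a',y_j)$ we have $R^\sharp\in W$, so \eqref{eq:A} reads
\[
t\,(\rho_j(a\bullet a')y)_j+\beta'(a,a')\,y_j-\beta'(a',y_j)\,a=0 .
\]
Hence $\beta'(A,W)=0$ and $t\rho_j(a\bullet a')=-\beta'(a,a')$. As $\rho_1$ is traceless, $\beta'=0$.

(2) The last equation now gives $A\bullet A\subset K$. Apply \eqref{eq:J} for the product $\bullet$ to $(x_i,a,a')$, with $u=x'_i+a''$. By \eqref{eq:R3} the part bilinear in $x'$ and $a''$ gives
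\[
g(a,a''\bullet a')=g(a',a''\bullet a).
\]
So $g(x\bullet y,z)$ is symmetric in $x,y,z\in V$. Since $U^*\perp K$, it follows that $U^*\bullet V=0$. Thus $v*y=g(v,y)a_0$ for $v\in V$ and $y\in U^*$. Equation \eqref{eq:A} for the triple $(\pp_1,\pp'_1,y)$ then says $\Gamma y=y$. So $\Gamma$ is the identity on $U^*$.

Finally let $x,u,y,v\in U$. The form $g$ vanishes on $U$, and $(U\circ U)\circ U=0$. So $R^\sharp(x,u,y)\in U^*$ and $R(x,y;u,v)=8\nu^2\hat G_k(x,y;u,v)$. By the symmetry just proved,
\[
g((x*u)*y,v)=g(x*u,y*v)+g(x*u,y)\,g(a_0,v),
\]
and the last term is symmetric in $x,u,y$. Pairing \eqref{eq:A} with $v$ therefore gives
\[
g(x*u,y*v)-g(x*v,y*u)=8\nu^2\hat G_k(x,y;u,v).
\]
Let $\mu\colon S^2U\to V$ be induced by $*$. We have shown that $g(\mu\sigma,\mu\tau)-8\nu^2G_k(\sigma,\tau)$ is a linear function of $\sigma\tau$. For an integral $\sigma\in S$, the vector $\mu\sigma$ is integral and lies in $K$. Write it as $2\nu b(\sigma)\kappa$ plus an element of $U^*\oplus P^*$. Then $2\nu b(\sigma)\in\Z$, and $g(\mu\sigma,\mu\tau)=8\nu^2b(\sigma)b(\tau)$ on $S$. So $b$ solves \eqref{eq:rel}, and $k\in\cE$ by Proposition \ref{prop:dioph}.
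\end{proof}

\section{The construction of manifolds and actions}\label{sec:5}

From now on $V$ is again the lattice of Section \ref{sec:4}, $r$ is its rank, and $\cH=\cH_r$ with $H^2(\cH)=V$.

\subsection{Dimension 7}

A manifold $M$ of type $V$ contains a copy of $\cH$ whose inclusion induces the identity of $V$. By duality and Lemma \ref{lem:handle}, the complement is another copy of $\cH$. So $M=M(f):=\cH\cup_f\cH$, where $f$ maps the boundary of the first copy to that of the second.

\begin{lem}\label{lem:twist}
For each integral symmetric bilinear form $G$ on $S^2V$ there is $h\in\diff(\partial\cH)$ with the following property. If $M(f)$ is of type $V$, then so is $M(fh)$, and there is a spin bordism $Z$ over $\cB$ from $M(f)$ to $M(fh)$ with $\Phi(Z)=(0,0,0,2G)$.
\end{lem}

\begin{proof}
Give $L=S^2V\oplus(S^2V)^*$ the hyperbolic form. The map $\mu\colon S^2V\to L$, $\sigma\mapsto(\sigma,G(\sigma,\cdot))$, pulls this form back to $2G$. The cup product in the mapping cone identifies $\pi_3(\cH)$ with $\Hom(S^2V,\Z)$. For each element $\lambda$ of a basis of $L$, attach a $4$-handle to $\cH\times[0,1]$ along a sphere in $\cH\times\{1\}$ in the class $\sigma\mapsto\mu(\sigma)\cdot\lambda$. The trace has $H_4=L$.

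Summing attaching spheres with meridians of other ones changes the off-diagonal intersection numbers arbitrarily, and keeps the homotopy classes. Changing a framing by $\pi_3(SO(4))$ changes the pair $(\lambda\cdot\lambda,\frac{p_1}{2}(\lambda))$ by any two integers of equal parity, and the pair has equal parity by the Wu formula. So we can arrange that $p_1=0$ and that the intersection form is that of $L$.

As $L$ is unimodular, the result $\cH'$ of the surgeries has the homology of $\cH$. Lemma \ref{lem:handle} gives a diffeomorphism $\cH\to\cH'$ compatible with the orientations and with $V$. Let $h$ be its restriction to the boundary, and let $Z$ be the trace of the same surgeries on the first copy of $\cH$ in $M(f)$.
\end{proof}

Write $\partial Z_c=M(f_0)$, with $c$ as in Section \ref{sec:4}. Let $h_0$ and $h$ be the diffeomorphisms which Lemma \ref{lem:twist} gives for $4\nu^2G'$ and $4\nu^2G''$. Put $f=f_0h_0$ and $M_k=M(fh^k)$. Gluing the bordisms to $Z_c$, we obtain $Z_k$ with
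\[
\partial Z_k=M_k,\qquad[Z_k]=[Z_c],\qquad\Phi(Z_k)=\Phi(Z_c)+(0,0,0,8\nu^2G_k).
\]
In particular $R_{M_k}=R_k$ by Lemma \ref{lem:stokes}.

\begin{prop}\label{prop:exist7}
If $k\in\cE$, then $M_k$ admits a free circle action with spin orbit space.
\end{prop}

\begin{proof}
Take an integral solution $b,F$ of \eqref{eq:rel} and extend $b$ to $S^2U$. The form $D(\sigma,\tau)=G_k(\sigma,\tau)+F(\sigma\tau)-b(\sigma)b(\tau)$ vanishes on $S\times S$. Using a splitting $S^2U\cong S\oplus P$, we find an integral $\chi\colon S^2U\to P^*$ with
\[
\chi(\sigma)(\varpi\tau)+\chi(\tau)(\varpi\sigma)=2D(\sigma,\tau).
\]
Put $T(\sigma)=2\nu\,b(\sigma)\kappa+2\nu^2\chi(\sigma)$ and $c'(x,y,z)=c(x,y,z)+\cyc g(T(\bar x\bar y),z)$. The product of $c'$ is $x\circ y+T(\bar x\bar y)$ plus an element of $U^*$. The last summand is orthogonal to all products. So $G_{c'}-G_c$ is pulled back from $S^2U$, where it equals
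\[
8\nu^2b(\sigma)b(\tau)+4\nu^2\bigl(\chi(\sigma)(\varpi\tau)+\chi(\tau)(\varpi\sigma)\bigr)=8\nu^2\bigl(G_k(\sigma,\tau)+F(\sigma\tau)\bigr).
\]
Thus $\hat G_{c'}=R_k$. Since $c'\equiv c\bmod2\nu$, Lemmas \ref{lem:bundle} and \ref{lem:nu} give $M_k\cong\partial Z_{c'}$.
\end{proof}

\subsection{Dimension 8}

Let $\check M_k$ be $M_k$ minus an open tubular neighbourhood of a circle in the second copy of $\cH$. Its reduced cohomology is $V$ in degree $2$ and $H^5(M_k)\oplus\Z$ in degree $5$. Let
\[
Q=\natural_r(S^2\times D^4)\ \natural\ \natural_{r+1}(S^3\times D^3),
\]
and let $I\subset S^1$ be an arc. Fix an orientation preserving embedding of $Q\times D^2$ in the interior of $\cH\times I$ which sends the core $2$-spheres to those of $\cH$ and is null-homotopic on the $3$-spheres. Reframe each $3$-sphere by either $0$ or a generator of $\pi_3(SO(5))\cong\Z$. This gives embeddings $j_\varepsilon$ for $\varepsilon\in\{0,1\}^{r+1}$. Using the first copy of $\cH$, we regard them as embeddings in $\check M_k\times S^1\subset\partial(\check M_k\times D^2)$. Put
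\[
\cW=(\check M_k\times D^2)\cup_{j_\varepsilon}(Q\times S^2\times[0,1]),\qquad X_{k,\varepsilon}=\partial\cW,
\]
where the second piece is attached along $Q\times D^2\times\{0\}$ for a disk $D^2\subset S^2$. Then $\cW\simeq\check M_k\cup_Q(Q\times S^2)$. This retracts to $\check M_k$, which gives a map $\phi\colon X_{k,\varepsilon}\to M_k$.

\begin{lem}\label{lem:X}
The $8$-manifold $X=X_{k,\varepsilon}$ is $1$-connected and has torsion-free cohomology. We have $H^2(X)=V\oplus\Z\zeta$, multiplication by $\zeta$ is injective on $V$, and $H^2(X)\cdot H^3(X)=0$. The map $\phi^*$ is split injective on $H^5$.
\end{lem}

\begin{proof}
The manifold $\cW$ is a $9$-dimensional thickening of a $1$-connected $5$-complex, so $X$ is $1$-connected. We have $H^*(\cW)=H^*(\check M_k)\oplus\zeta H^*(Q)$, where $\zeta$ comes from $S^2$. The homology of $\cW$ is generated by the two pieces, and each piece has an interval factor. So the intersection pairing of $\cW$ vanishes, and there are exact sequences
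\[
0\to H^i(\cW)\to H^i(X)\to H_{8-i}(\cW)\to0 .
\]
These give all claims except the one about $H^2\cdot H^3$.

They also show that $H_5(X)\cong H_5(\cW)$. So $H_5(X)$ is generated by cycles in $\check M_k\times\{s\}$ with $s\in S^1\setminus I$, and by the cycles $S^3\times S^2\times\{1\}$. Any two of these, equal or not, can be made disjoint. Hence $H^3\cdot H^3=0$, and $H^2\cdot H^3=0$ follows by duality.
\end{proof}

\begin{prop}\label{prop:exist8}
If $k\in\cE$, then $X_{k,\varepsilon}$ admits a free circle action for some $\varepsilon$.
\end{prop}

\begin{proof}
Take the action of Proposition \ref{prop:exist7}, with orbit space $N$. All circles in $M_k$ are isotopic, so we may assume that $\check M_k$ is the complement of an invariant neighbourhood of an orbit. Embed $\natural_{r+1}(S^2\times D^3)\times[0,1]$ in $\check M_k/S^1$, inducing an isomorphism onto $H_2(N)$. Its preimage is $Q'\times[0,1]$, where $Q'$ is a circle bundle over $\natural_{r+1}(S^2\times D^3)$ with primitive Euler class.

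We have $H_2(Q')\cong H_2(M_k)$ and $H_3(Q')\cong\Z^{r+1}$. The intersection form is zero, since $Q'$ has an interval factor. The map $\bigvee_rS^2\to Q'\to\check M_k$ is onto on $\pi_3$, so $H_3(Q')$ has a basis of spheres which are null-homotopic in $\check M_k$. By Lemma \ref{lem:handle} we can identify $Q'$ with $Q$ so that the inclusion
\[
j\colon Q\times D^2=Q'\times[0,1]\times I\to\check M_k\times I
\]
preserves orientation and is homotopic to the $j_\varepsilon$. By general position it is isotopic to them, up to reframing the $3$-spheres.

Reframing these spheres in $Q$ changes their framings in $Q\times D^2$ by the image of $\pi_3(SO(3))\to\pi_3(SO(5))$, which has index $2$. So for a suitable identification $j$ is isotopic to some $j_\varepsilon$. If we form $\cW$ with $j$, the actions on $\check M_k$ and $Q'$ give a free action on $\cW$, and hence on its boundary.
\end{proof}

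\section{The proof of undecidability}\label{sec:6}

For a map $\phi\colon X\to M_k$ from a closed $n$-manifold, define $\phi_!\colon H^{n-5}(X)\to V$ by $\int_X\phi^*\xi\cdot w=\int_{M_k}\xi\cdot\phi_!w$ for $\xi\in H^5(M_k)$.

\begin{prop}\label{prop:converse}
Let $X$ be a closed $1$-connected $n$-manifold with torsion-free cohomology, and let $\phi\colon X\to M_k$ satisfy the following conditions.
\begin{enumerate}[(a)]
\item $\phi^*$ identifies $V$ with a summand of $H^2(X)=V\oplus V'$, and the cup product $V\otimes V'\to H^4(X)$ is injective.
\item Either $H^3(X)=0$, or $V\cdot H^3(X)=\zeta\cdot H^3(X)=0$ for some nonzero $\zeta\in V'$.
\item Each $v\in V$ equals $\phi_!w$ for a product $w$ of classes of degrees $2$ and $3$ with $V\cdot w=0$.
\end{enumerate}
If $X$ admits a free circle action, then $k\in\cE$.
\end{prop}

\begin{proof}
Let $\pi\colon X\to N$ be the quotient map, $e$ the Euler class, and $\pi_!$ integration over the fibre. The Gysin sequence gives an exact sequence $0\to\Z e\to H^2(N)\to H^2(X)\to0$. Choose a splitting, so that $H^2(N)=\Z e\oplus V\oplus V'$.

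\emph{Step 1: the product.} We claim that $\pi_!H^3(X)=0$. Let $\xi\in H^3(X)$ be nonzero. By (b) and the projection formula, $\pi_!\xi$ is annihilated by $V$ and by $\zeta$. So is $\pi^*\pi_!\xi$, which therefore vanishes by (a). Thus $\pi_!H^3(X)\subset\Z e$. If $\pi_!\xi=\lambda e$, then $\lambda ex=0$ for $x\in V$. By exactness $\lambda x\in\pi_!H^3(X)\subset\Z e$, so $\lambda=0$.

It follows that $e\colon H^2(N)\to H^4(N)$ is injective and that $\pi^*$ is onto in degrees $2$ and $3$. In particular the classes $w$ of (c) come from $N$. For $x,y\in V$ the class $xy$ vanishes in $X$. So $xy=e\,(x\cdot y)$ for a unique element
\[
x\cdot y=\beta(x,y)e+x*y+\epsilon(x,y)\in\Z e\oplus V\oplus V' .
\]

\emph{Step 2: equation \eqref{eq:A}.} Represent $H^2(N)$ linearly by closed forms, and regard forms on $N$ as forms on $X$. Let $\theta$ be a connection form with $d\theta=e$, and let $\iota$ be contraction with the generator of the action, normalized by $\iota\theta=1$. Write $xy=e\,(x\cdot y)+d\alpha_{xy}$ on $N$ and put $\gamma_{xy}=\alpha_{xy}+\theta\,(x\cdot y)$. Then $d\gamma_{xy}=xy$ and $\iota\gamma_{xy}=x\cdot y$.

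By (b), Massey products of elements of $V$ have no indeterminacy in $X$. So $x\gamma_{uy}-\gamma_{xu}y$ represents $\phi^*\langle x,u,y\rangle$, and
\begin{equation}\label{eq:gysin}
\pi_!\phi^*\langle x,u,y\rangle=x\,(u\cdot y)-(x\cdot u)\,y\in H^4(N;\R).
\end{equation}
By duality in $M_k$, the left side is a linear function of $R^\sharp(x,u,y)$. Pulling back to $X$, we see that so is $x\otimes\epsilon(u,y)-y\otimes\epsilon(x,u)\in V\otimes V'$. Each coordinate of $\epsilon$ therefore satisfies \eqref{eq:A} in place of $\beta$, with the zero product. By Proposition \ref{prop:quadratic}(1), $\epsilon=0$.

The right side of \eqref{eq:gysin} is now $e$ times a class in $\Z e\oplus V$ whose component in $V$ is
\[
x*(u*y)-(x*u)*y+\beta(u,y)x-\beta(x,u)y .
\]
As multiplication by $e$ is injective, $*$ and $\beta$ satisfy \eqref{eq:A} for some $\Gamma$.

\emph{Step 3: equation \eqref{eq:J}.} Let $u,z\in V\otimes\R$. By (c) there is a closed $(n-5)$-form $w$ on $N$ with $\phi_!w=z$ such that $uw$ is exact on $X$. So $uw=ew'+d\alpha$ on $N$ with $w'$ closed. Put $\gamma_w=\alpha+\theta w'$. Then $d\gamma_w=uw$ and $\iota\gamma_w=w'$.

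The form $\gamma_{xu}\gamma_{yu}w+(x\gamma_{yu}-y\gamma_{xu})\gamma_w$ has degree $n+1$, so it is zero. Applying $\iota$ gives
\begin{equation}\label{eq:forms}
(x\gamma_{yu}-y\gamma_{xu})\,w'=(x\cdot u)(\gamma_{yu}w-y\gamma_w)-(y\cdot u)(\gamma_{xu}w-x\gamma_w).
\end{equation}
The form $\gamma_{yu}w-y\gamma_w$ is closed, so its product with the exact form $e$ has integral zero. For $v\in V$, Stokes' theorem gives
\[
\int_Xv\,(\gamma_{yu}w-y\gamma_w)=\int_X(v\gamma_{yu}-\gamma_{vy}u)\,w=R(v,u;y,z)=-R(y,z;u,v).
\]
Integrating \eqref{eq:forms}, we obtain
\[
R(x,y;u,\phi_!w')+R(y,z;u,u*x)+R(z,x;u,u*y)=0 .
\]
Since $w'$ does not depend on $x$ and $y$, Lemma \ref{lem:weak} shows that \eqref{eq:J} holds.

\emph{Step 4: $t=\pm1$.} By Proposition \ref{prop:linear}, $*$ has the form \eqref{eq:normal} with $t$ and $\ell$ integral. Replace the lift of each $x\in V$ by $x-\ell(x)e$. This subtracts $\ell(x)y+\ell(y)x$ from $x*y$, so we may assume $\ell=0$. Then $\beta=t^2g$ by Proposition \ref{prop:quadratic}(1).

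Take $x=\pp_1$, $u=\qq_1$, $y=\pp'_2$ and $v=\qq'_2$. In $H^4(N)$ we have $xu=t\,e\,(x\circ u)$ and $uy=0$. Suppose that a prime $p$ divides $t$. Then the Massey product $\langle x,u,y\rangle$ is defined in $H^*(N;\Z_p)$. It has no indeterminacy in $H^*(X;\Z_p)$, by (b) and because $H^*(X)$ is torsion-free. So $\phi^*\langle x,u,y\rangle$ modulo $p$ comes from $N$.

Choose $w$ as in (c) with $\phi_!w=v$. Then $\phi^*\langle x,u,y\rangle\,w$ modulo $p$ comes from $H^n(N;\Z_p)=0$. But by \eqref{eq:R1} its value on $[X]$ is
\[
R(x,y;u,v)=\langle\pp\qq,\pp'\qq'\rangle=1 .
\]
So no prime divides $t$, that is, $t=\pm1$. By Proposition \ref{prop:quadratic}(2), $k\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Part (1) is Proposition \ref{prop:exist7}. For part (2), note that a homotopy equivalence $X\to M_k$ satisfies (a)--(c) with $V'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
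For $n\leq4$ the answer is yes if $n=3$ and no otherwise. For $n=5,6$ the manifolds with a free action form explicit lists of connected sums \cite{DL05,GL72,Dua22}, with finitely many entries of any given homology. One compares the input with these entries by the algorithm of \cite{NW97}.

Let $n\geq7$, and choose $\cE$ recursively enumerable but not recursive. If $n=7+2i$, consider $M_k\times\CP^i$. If $n=8+2i$, consider the $2^{r+1}$ manifolds $X_{k,\varepsilon}\times\CP^i$. If $k\in\cE$, one of the manifolds considered has a free action, by Propositions \ref{prop:exist7} and \ref{prop:exist8}.

All of them satisfy (a)--(c). In the odd case $H^3=0$, and $w$ is the product of $v$ with the top class of $\CP^i$. In the even case we use Lemma \ref{lem:X}. It implies that $\phi_!\colon H^3(X_{k,\varepsilon})\to V$ is onto, and we take for $w$ the product of a preimage of $v$ with the top class of $\CP^i$. So if $k\notin\cE$, none of the manifolds has a free action.

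The manifold $M_k$ consists of two copies of $\cH$ and $k$ copies of $\partial\cH\times[0,1]$, glued by the fixed maps $f$ and $h$. The other manifolds are likewise assembled from copies of finitely many fixed pieces by finitely many fixed maps. Their descriptions can therefore be computed from $k$. An algorithm for free circle actions in dimension $n$ would thus decide membership in $\cE$, which is impossible.
\end{proof}

\section{Further discussions}\label{sec:7}

We return to the $1$-connected $8$-manifolds with the homology of $S^3\times S^5$. By \cite[Theorem 1.1 and Section 6]{Wan18}, those other than $(S^3\times S^5)\#\Sigma^8$ have free circle actions. We exclude the remaining one by a circle transfer in twisted string bordism. Crowley and Nagy \cite{CrN20} used such a transfer to study $\Sigma^8$ in connection with complete intersections.

We need the groups $\Omega_3^{String}\cong\Z_{24}$, $\Omega_5^{String}=\Omega_7^{String}=0$ and $\Omega_8^{String}\cong\Z\oplus\Z_2$ \cite{Gia71}, and the fact that $\Sigma^8$ is not a string boundary (see \cite[Section 1.4]{Nag24}). Changing the string structure of a closed $3$-manifold $F$ by $x\in H^3(F)$ changes its class by $x[F]$ times a generator.

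Every string structure on $S^3\times S^5$ extends over $S^3\times D^6$. Hence $(S^3\times S^5)\#\Sigma^8$ bounds for no string structure, and Theorem \ref{thm:eight} follows from the next result.

\begin{prop}
Let $X$ be a closed $1$-connected $8$-manifold with the homology of $S^3\times S^5$ and a free circle action. Then $X$ is a string boundary for some string structure.
\end{prop}

\begin{proof}
Let $N=X/S^1$, let $L$ be the associated line bundle, and let $u=c_1(L)$. By the Gysin sequence and duality, $H^2(N)=\Z u$, $H^4(N)=\Z u^2/du^2$ for some $d\geq0$, and $H^6(N)=0$.

For $a\in\Z$, an \emph{$a$-structure} on a manifold with a map to $\CP^\infty$ is a string structure on its tangent bundle minus $aL$. Let $\Omega_7(\CP^i;a)$ be the corresponding bordism groups. Since $L$ is trivialized over its circle bundle, passing to that bundle defines
\[
\tau\colon\Omega_7(\CP^\infty;a)\to\Omega_8^{String}.
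\]
Taking the preimage of a regular value defines $\vartheta\colon\Omega_7(\CP^2;a)\to\Omega_3^{String}$. By the Atiyah--Hirzebruch spectral sequence, $\vartheta$ is injective.

The integers $a$ for which $N$ has an $a$-structure form a residue class modulo $2d$, and they are even exactly when $N$ is spin. The pairs consisting of such an $a$ and an $a$-structure form a torsor over $H^4(\CP^\infty,N)$. The pair $(\CP^\infty,N)$ is $3$-connected, so this group maps isomorphically to $H^4(S^\infty,X)=H^3(X)$. Hence every string structure on $X$ is induced by some $a$-structure on $N$.

We claim that the class of $N$ always comes from $\CP^2$. If $N$ is spin, the classifying map itself compresses into $\CP^2$. Indeed, this requires a nowhere zero section of $3L$. The only obstruction lies in $H^7(N;\Z_2)$, and it can be changed by any element of $(Sq^2+u)H^5(N)$ \cite{Lia54}. For spin $N$ this is the whole group. If $N$ is not spin, the only term of total degree $7$ and filtration greater than $4$ in the spectral sequence for $\CP^\infty$ is $H_6(\CP^\infty;\Omega_1^{String})$. Its differential $d_2$ is dual to $Sq^2+u\colon u^2\mapsto u^3$, so it does not survive. This proves the claim.

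\emph{Case 1: $N$ is spin and $d$ is even.} The map $N\to\CP^2$ is covered by an equivariant map $\psi\colon X\to S^5$. Let $F$ be a regular fibre of $\psi$. Then $\vartheta[N]$ is the class of $F$, with the string structure induced from $X$. The Poincar\'e dual of $F$ is the pullback of the generator of $H^5(S^5)$. Its integral over the fibre is $\pm u^2$, which is not divisible by $2$. So $[F]$ is odd in $H_3(X)\cong\Z$.

We can therefore choose the string structure on $X$ so that $\vartheta[N]\in8\Z_{24}$. Then $3[N]=0$, so $3[X]=0$, and hence $[X]=0$.

\emph{Case 2: $N$ is not spin, or $d$ is odd.} We can choose $a$ with $a\equiv3\bmod4$ or $a\equiv4\bmod8$. This is clear if $d$ is odd. If $d$ is even, then $a$ is odd, and the Wu relation $w_4(N)=w_2(N)^2$ shows that $\binom a2$ is odd. So $a\equiv3\bmod 4$.

We show that $\tau$ vanishes on the image of $\Omega_7(\CP^2;a)$ for these $a$. Consider the $S^3$-bundles $N_{i,0}$ and $N'_{i,0}$ over $\CP^2$ of \cite[Section 6]{Wan18}. They have Euler class zero. The first is not spin and has $p_1=(3+4i)u^2$, and the second is spin and has $p_1=(4+4i)u^2$. So one of them has $a$-structures, with $i$ even in the second case. As shown there, its circle bundle is then the standard $S^3\times S^5$, and so $\tau$ vanishes on it for every $a$-structure.

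Since the Euler class is zero, $H^3$ of this $7$-manifold maps onto $H^3$ of the fibre $S^3$. So its $a$-structures realize every value of $\vartheta$, and hence every element of $\Omega_7(\CP^2;a)$. It follows that $[X]=\tau[N]=0$.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:main} needs a large second Betti number. We have not determined the least $r$ for which the problem in dimension $7$ is undecidable. Nor do we know in which dimensions the problem is decidable for $2$-connected manifolds, beyond the case of dimension $7$ treated in \cite{Jia14}.
\end{rmk}

\end{document}
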